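\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newtheorem*{structure}{Structure of the article}
\newtheorem*{notation}{Basic notation}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bd}{\mathbb{B}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ort}{\widetilde{\mathcal{O}}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Df}{\mathrm{D}f}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
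\renewcommand{\phi}{\varphi}

\title[Orbifold expansion in and beyond class $\B$]{Orbifold expansion in and beyond the Eremenko--Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; secondary 30D05, 37F15, 57R18.}

\begin{document}

\begin{abstract}
Pardo-Sim\'on proved that a strongly postcritically separated entire function with bounded singular set uniformly expands a hyperbolic orbifold metric. We remove the assumption that the singular set is bounded. This follows from a necessary and sufficient condition for a postcritically separated function with bounded branching to be expanding on a hyperbolic orbifold of positive injectivity radius. We show that the quantitative separation hypothesis cannot be dropped, even in the cosine family. It can be dropped in the Eremenko--Lyubich class if the curvature is allowed to vary: a function in this class expands a complete orbifold metric if and only if it is postcritically separated and has bounded criticality in its Julia set. In that case we also find the best expansion constant, and show that it is attained.
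\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about the geometry of Julia sets rests on finding a metric that the dynamics \emph{expands}. The model result is due to Douady and Hubbard \cite{DH}; see \cite[Theorem 19.6]{Mil}. A rational map expands a conformal metric with finitely many cone points near its Julia set exactly when every critical orbit is finite or converges to an attracting cycle. For a transcendental entire function $f$ the Julia set $J(f)$ is not compact, and strict expansion need not be uniform. Uniformity has usually been obtained by working in the \emph{Eremenko--Lyubich class} $\B$ of functions whose singular set $S(f)$ is bounded. This was done for hyperbolic maps in \cite{Rem}, and for strongly subhyperbolic maps by Mihaljevi\'c-Brandt \cite{Mih}. For metrics without cone points that are defined and complete in a punctured neighbourhood of infinity, Rempe-Gillen and Sixsmith \cite{RS} showed that expansion forces $f\in\B$.

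Pardo-Sim\'on \cite{Par} allowed the \emph{postsingular set} $P(f):=\overline{\bigcup_{n\geq0}f^n(S(f))}$ to be unbounded. Following her, we call $f$ \emph{postcritically separated} if $P_F:=P(f)\cap F(f)$ is compact and $P_J:=P(f)\cap J(f)$ is discrete, where $F(f)$ is the Fatou set. The map has \emph{bounded criticality} in $J(f)$ if $J(f)$ contains no asymptotic value and the local degree $\deg(f,z)$ is bounded on $J(f)$. If in addition $\deg(f^n,z)$ is bounded independently of $n\geq 1$ and $z\in J(f)$, we say that $f$ has \emph{bounded branching}. This amounts to conditions (a) and (b) of \cite[Definition 2.3]{Par}. A postcritically separated map with bounded branching is \emph{strongly postcritically separated} if, for some $\epsilon>0$,
\begin{equation}\label{eq_sep}
|z-w|\geq\epsilon\max\{|z|,|w|\}\quad\text{for all distinct }z,w\in P_J.
\end{equation}

For a conformal metric $\sigma(z)|dz|$ we write $\|\Df(z)\|_\sigma:=|f'(z)|\sigma(f(z))/\sigma(z)$. We say that $f$ is \emph{hyperbolically expanding} on $\Or$ if there are hyperbolic orbifolds $\Ort$ and $\Or$, whose underlying surfaces are open subsets of $\C$ containing $J(f)$, and a constant $\Lambda>1$, such that $f\colon\Ort\to\Or$ is an orbifold covering map and $\|\Df\|_{\rho_\Or}\geq\Lambda$ wherever this is defined. Here $\rho_\Or$ is the hyperbolic density of $\Or$. The main theorem of \cite{Par} states that every strongly postcritically separated $f\in\B$ is hyperbolically expanding. The orbifold method has since been adapted to parabolic points \cite{ARS} and to Siegel discs \cite{YZZ}, in both cases for bounded postsingular sets. Our first result is that class $\B$ is not needed.

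\begin{thm}[Orbifold expansion without class $\B$]\label{thm_sps}
Every strongly postcritically separated transcendental entire function is hyperbolically expanding.
\end{thm}

Such functions can have unbounded singular sets; see Example \ref{ex_poincare}. We deduce Theorem \ref{thm_sps} from a criterion that assumes neither $f\in\B$ nor \eqref{eq_sep}. Let
\[
s(z):=\sup\{t\leq 1+|z| : \text{the disc }\D_t(z)\text{ contains at most one point of }P_J\}.
\]
We call a hyperbolic orbifold \emph{thick} if it has positive injectivity radius in the following sense: for some $\epsilon>0$, each ball of radius $\epsilon$ lies in a simply connected subdomain that contains at most one ramified point.

\begin{thm}[Criterion for hyperbolic expansion]\label{thm_criterion}
Let $f$ be postcritically separated with bounded branching. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item there are $w\in J(f)\setminus P(f)$, $c>0$ and $\lambda>1$ such that
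\begin{equation}\label{eq_Q}
s(z)\,|(f^n)'(z)|\geq c\lambda^n\quad\text{for all }n\geq0\text{ and }z\in f^{-n}(w);
\end{equation}
\item $f$ is hyperbolically expanding on a thick orbifold $\Or$.
\end{enumerate}
If they hold, we may arrange that the inclusion $\Ort\hookrightarrow\Or$ is holomorphic, that the ramification values are bounded, and that the underlying surface of $\Or$ is connected and has compact complement.
\end{thm}

In view of the rational case, one would like to drop \eqref{eq_sep} altogether. In class $\B$ this is possible if, as in \cite[\S19]{Mil}, an orbifold metric is not required to have constant curvature; see \S\ref{sec_orb}. We say that $f$ \emph{expands} an orbifold metric $\sigma$ on an open set $W\supset J(f)$, with constant $\Lambda>1$, if $f^{-1}(W)\subset W$ and $\|\Df\|_\sigma\geq\Lambda$ wherever this is defined. Put
\[
\Lambda(f):=\inf\big\{|(f^n)'(z)|^{1/n} : n\geq1,\ z\in J(f),\ f^n(z)=z\big\}.
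\]

\begin{thm}[Orbifold expansion in class $\B$]\label{thm_B}
For $f\in\B$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f$ is postcritically separated and has bounded criticality in $J(f)$;
\item $f$ expands a complete orbifold metric.
\end{enumerate}
If they hold, then $\Lambda(f)>1$ and $f$ expands a complete orbifold metric with constant $\Lambda(f)$. No orbifold metric is expanded with a larger constant.
\end{thm}

Our last result shows that \eqref{eq_Q} is strictly weaker than \eqref{eq_sep}, that the metric in Theorem \ref{thm_B} cannot always be hyperbolic, and that the hypotheses $f\in\B$ and \eqref{eq_sep} cannot both be dropped.

\begin{thm}[Sharpness]\label{thm_examples}
There are postcritically separated functions $f_1,f_2,f_3$, with bounded branching and with Julia set $\C$, such that:
\begin{enumerate}[label=(\alph*)]
\item $f_1(z)=a_1\cosh^2z$ is hyperbolically expanding but does not satisfy \eqref{eq_sep};
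\item $f_2(z)=a_2\cosh^2z$ is not hyperbolically expanding on any orbifold;
\item $f_3(z)=z+a_3+e^{-z}$ does not expand any complete orbifold metric.
\end{enumerate}
\end{thm}

We do not obtain an exact criterion for hyperbolic expansion on orbifolds that are not required to be thick.

As in \cite{Mih,Par}, we prove hyperbolic expansion by showing that every point is within bounded distance of a place where $\Ort$ differs from $\Or$. In those papers the ramified points are essentially $P_J$ and one extra cycle. We ramify a whole forward invariant net, with ramification values that increase along its orbits. The net is built in an auxiliary metric, whose definition follows the standard construction of sub-actions in ergodic optimization; see for instance \cite{Bou}. Condition \eqref{eq_Q} is a weighted form of the backward Collet--Eckmann condition, which for rational maps is related to multipliers of cycles in \cite{PRS}. For expanding metrics that are singular on the infinite postcritical set of a polynomial, see \cite{Gey}.

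\begin{structure}
In \S\ref{sec_setting} we fix the setting, and in \S\ref{sec_orb} we collect estimates for orbifold metrics. The auxiliary metric is constructed in \S\ref{sec_metric}, and Theorem \ref{thm_criterion} is proved in \S\ref{sec_unif}. Theorems \ref{thm_sps}, \ref{thm_B} and \ref{thm_examples} are proved in \S\ref{sec_sps}, \S\ref{sec_B} and \S\ref{sec_ex} respectively.
\end{structure}

\begin{notation}
Throughout, $f$ is a transcendental entire function and $M(t):=\max_{|z|=t}|f(z)|$. We write $\D_t(p)$ for the open disc of radius $t$ about $p$, $\D:=\D_1(0)$, and $A(a,b):=\{a<|z|<b\}$. If $\Delta=\D_t(p)$, then $\frac12\Delta:=\D_{t/2}(p)$. We put $\tau(z):=1/(1+|z|)$. The letters $c$ and $C$ denote positive constants that may change from line to line. For standard facts on iteration we refer to \cite{Ber93}.
\end{notation}

\section{Postcritically separated functions with bounded branching}\label{sec_setting}

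Let $f$ be postcritically separated with bounded branching, and fix $N$ such that $\deg(f^n,z)\leq N$ for all $n$ and all $z\in J(f)$. Since $P(f)$ does not accumulate in $J(f)$, the set $P_J$ is the union of the forward orbits of the critical values in $J(f)$. A value with finitely many preimages is an asymptotic value. Hence every point of $J(f)$ has infinitely many preimages, and $J(f)$ contains no exceptional point. Recall the \emph{blowing-up property}: if an open set $W$ meets $J(f)$ and $K$ is a compact set without exceptional points, then $f^n(W)\supset K$ for all large $n$.

By \cite[Proposition 2.5 and Lemma 2.6]{Par}, all cycles in $J(f)$ are repelling, and there is a finite, possibly empty, union $U$ of bounded Jordan domains with disjoint closures such that $P_F\cup f(\overline U)\subset U$ and $\overline U\subset F(f)$. Repelling periodic points are dense in the perfect set $J(f)$, so we can choose a cycle $B\subset J(f)\setminus P_J$ of period at least two. Set
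\[
S:=\C\setminus\overline U,\qquad \St:=f^{-1}(S)\subset S,\qquad Q:=P_J\cup B\cup\overline U.
\]
Then $S$ is connected, and $Q$ is closed, forward invariant and contains $P(f)$. For $z\in S$, let
\begin{align*}
m(z)&:=\lcm\{\deg(f^n,y): n\geq0,\ f^n(y)=z\},\\
\delta(z)&:=\sup\{t:\#(\D_t(z)\cap Q)\leq1\}.
\end{align*}
The function $m$ is bounded and equals $1$ outside $P_J$, and $\deg(f,z)m(z)$ divides $m(f(z))$ for $z\in\St$. The function $\delta$ is positive and $1$-Lipschitz, and $\D_{\delta(z)}(z)\subset S$. Moreover,
\begin{equation}\label{eq_delta}
\delta(z)\leq C(1+|z|)\ \text{ on }S,\qquad \delta(z)\geq c\,s(z)\ \text{ on }J(f).
\end{equation}
The first inequality holds because $\#B\geq2$. The second holds on bounded parts of $J(f)$ by compactness. For large $|z|$ the disc $\D_{|z|/2}(z)$ avoids $B\cup\overline U$, and so $\delta(z)\geq s(z)/4$.

We call a disc $\Delta=\D_t(p)$ \emph{standard} if $\Delta\cap Q\subset\{p\}$. For every $x\in S$,
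\begin{equation}\label{eq_standard}
\D_{\delta(x)/16}(x)\subset\tfrac12\Delta\quad\text{for some standard disc }\Delta.
\end{equation}
Indeed, if some $p\in Q$ has $|x-p|<\delta(x)/8$, take $\Delta=\D_{7\delta(x)/8}(p)$. Otherwise take $\Delta=\D_{\delta(x)/8}(x)$.

\begin{lemma}[Pullbacks of standard discs]\label{lem_pull}
Let $\Delta=\D_t(p)$ be standard, let $n\geq0$, and let $V$ be a component of $f^{-n}(\Delta)$. There are $d\leq N$ and a conformal isomorphism $\phi\colon\D\to V$ with $f^n(\phi(\zeta))=p+t\zeta^d$, and $d=1$ unless $p\in P_J$. We have $V\cap Q\subset\{\phi(0)\}$, and for $z=\phi(\zeta)$,
\begin{equation}\label{eq_koebe}
\tfrac14(1-|\zeta|^2)|\phi'(\zeta)|\leq\dist(z,\partial V)\leq\delta(z).
\end{equation}
If $f^n(z)\in\frac12\Delta$, then $|\zeta|\leq2^{-1/N}$ and, with $c$ independent of $\Delta$, $n$ and $V$,
\begin{equation}\label{eq_lower}
(1+|z|)\,|(f^n)'(z)|\geq c\,t\,|\zeta|^{d-1}.
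\end{equation}
\end{lemma}
\begin{proof}
The map $f^n$ is a covering over $\Delta\setminus\{p\}$, and its asymptotic values lie in $P_F$. So this covering has finite degree on each component, which gives $\phi$ and $d$. Forward invariance of $Q$ gives $V\cap Q\subset\{\phi(0)\}$, and hence the second inequality in \eqref{eq_koebe}. The first is Koebe's theorem. Finally, $|(f^n)'(z)|=dt|\zeta|^{d-1}/|\phi'(\zeta)|$, so \eqref{eq_lower} follows from \eqref{eq_koebe} and \eqref{eq_delta}.
\end{proof}

The next lemma is a local version of an estimate of Eremenko and Lyubich \cite[Lemma 1]{EL}. It holds for every transcendental entire function.

\begin{lemma}[Expansion over annuli without singular values]\label{lem_EL}
For every $L>0$ there is $K>1$ such that $\|\Df(z)\|_\tau\geq L$ whenever $|f(z)|\geq K^2$ and $A(|f(z)|/K,K|f(z)|)\cap S(f)=\emptyset$.
\end{lemma}
\begin{proof}
Let $w=f(z)$, let $A$ be the annulus in the statement, and let $V$ be the component of $f^{-1}(A)$ containing $z$. We take $K>|f(0)|$, so that $0\notin V$. Since $f\colon V\to A$ is a covering, there is a holomorphic map $G\colon\{|\Rea\xi|<\log K\}\to V$ with $f(G(\xi))=we^\xi$ and $G(0)=z$. We have $\|\Df(z)\|_\tau\geq|z|/(2|G'(0)|)$.

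If $V$ lies in a simply connected domain that omits $0$, then $|G'(0)|\log K\leq4|z|$, by the Schwarz lemma and Koebe's theorem. Otherwise $f\colon V\to A$ has finite degree $d$, and the Jordan curve $V\cap\{|f|=|w|\}$ surrounds $0$. It then surrounds $\D_t(0)$, where $M(t)=K$. Fix a value $a$ with infinitely many preimages. If $K>|a|$, the argument principle gives $d\geq\#(f^{-1}(a)\cap\D_t(0))$, and this tends to infinity with $K$. As $G$ is injective on the disc of radius $\min\{\log K,\pi d\}$ about $0$, Koebe's theorem gives $|G'(0)|\min\{\log K,\pi d\}\leq4|z|$. In both cases the claim follows for large $K$.
\end{proof}

\begin{example}[A strongly postcritically separated map outside $\B$]\label{ex_poincare}
Let $q(u):=u^2-6$, and let $\Phi$ be the Poincar\'e function given by $\Phi(0)=3$, $\Phi'(0)=1$ and $\Phi(6z)=q(\Phi(z))$; compare \cite{MP}. The critical point of $q$ escapes. So for any sufficiently small disc $\Delta$, the components of $q^{-n}(\Delta)$ are mapped with degree at most two, and their diameters tend to zero. Since $\Phi(z)=q^n(\Phi(6^{-n}z))$, each component of $\Phi^{-1}(\Delta)$ is bounded and is mapped with degree at most two. Thus $\Phi$ has no asymptotic values, its critical points are simple, and its critical values are $q^n(0)=-6,30,894,\dots$, $n\geq1$.

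Choose $b$ and $\theta$ with $\Phi(b)=4$ and $\cos^2\theta=1/6$, and let
\[
f(z):=\Phi\big(6b\cos^2(\pi z+\theta)\big).
\]
Then $f$ has no asymptotic values, $S(f)=\{3,10\}\cup\{q^n(0):n\geq1\}$ is unbounded, and $f(\Z)=\{4\}$. Hence $P(f)=S(f)\cup\{4\}$ and no integer is a critical point. The fixed point $4$ is repelling, since otherwise $P(f)$ would have a finite accumulation point. So $P(f)\subset J(f)$, the branching is bounded, and \eqref{eq_sep} holds.
\end{example}

\section{Background on Riemann orbifolds}\label{sec_orb}

We follow \cite[Appendix A]{McM} and \cite[\S3]{Par}. An \emph{orbifold} is a pair $(W,\nu)$, where $W\subset\C$ is open and $\nu\colon W\to\{1,2,\dots\}$ equals $1$ outside a set of \emph{ramified points} that is locally finite in $W$. A holomorphic map $g$ is a holomorphic orbifold map $(\widetilde W,\tilde\nu)\to(W,\nu)$ if $\nu(g(z))$ always divides $\deg(g,z)\tilde\nu(z)$. It is an \emph{orbifold covering map} if it is a branched covering and these two numbers are always equal. An orbifold $\Or$ is \emph{hyperbolic} if each component is covered by $\D$. It then carries a complete metric $\rho_\Or$ of curvature $-1$, with distance $d_\Or$. Holomorphic orbifold maps do not increase this metric, and covering maps preserve it.

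An \emph{orbifold metric} on $(W,\nu)$ is a density $\sigma$, continuous and positive away from the ramified points, such that $\sigma(z)|z-p|^{1-1/\nu(p)}$ has a finite positive limit as $z\to p$, for each $p\in W$. It is \emph{complete} if every path that leaves all compact subsets of $W$ has infinite length. If $\|\Df\|_\sigma\geq1$ in a punctured neighbourhood of $z$, where $z,f(z)\in W$, then comparing exponents gives
\begin{equation}\label{eq_mono}
\nu(f(z))\geq\deg(f,z)\,\nu(z).
\end{equation}

Suppose that the inclusion of $\Ort=(\widetilde W,\tilde\nu)$ in $\Or=(W,\nu)$ is holomorphic. The \emph{boundary of $\Ort$ in $\Or$} is $\Bd:=(W\cap\partial\widetilde W)\cup\{z\in\widetilde W:\tilde\nu(z)>\nu(z)\}$.

\begin{thm}[Relative densities {\cite[Theorem 1.5]{Par}}]\label{thm_rel}
Suppose that these two orbifolds are hyperbolic, that $z$ is unramified in $\Ort$, and that $R:=d_\Or(z,\Bd)<\infty$. Then
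\[
\frac{e^R}{\sqrt{e^{2R}-1}}\leq\frac{\rho_{\Ort}(z)}{\rho_\Or(z)}\leq1+\frac{2}{e^R-1}.
\]
\end{thm}

The plane with ramification value $4$ at $0$ and at $1$ is a hyperbolic orbifold. We denote its density by $\rho_*$. It has a cusp at infinity, so $\rho_*(\zeta)\geq c(1+|\zeta|)^{-2}$ for all $\zeta$.

\begin{lemma}[Estimates on densities]\label{lem_est}
Let $\Or=(W,\nu)$ be hyperbolic.
\begin{enumerate}[label=(\alph*)]
\item If $p\neq q$ and $\nu(p),\nu(q)\geq4$, then $\rho_\Or(z)\geq\frac1{|q-p|}\rho_*\big(\frac{z-p}{q-p}\big)$ on $W$.
\item If $z$ is unramified and the $\Or$-ball of radius $\epsilon$ about $z$ lies in a simply connected domain $V\subsetneq\C$, then $\rho_\Or(z)\geq\tanh(\epsilon/2)/(2\dist(z,\partial V))$.
\item Suppose that $\nu\leq n_0$, that $\D_r(x)\subset W$, and that the ramified points in $\D_r(x)$ are at mutual distance at least $\theta r$, where $0<\theta\leq1/4$. Then the $\Or$-length of any segment in $\D_{r/2}(x)$ is bounded in terms of $n_0$ and $\theta$.
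\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be a covering map from $\D$ onto a component of $\Or$.

(a) Pull back the right-hand side by $\pi$. As $\nu(p),\nu(q)\geq4$, the result is a continuous density on $\D$, which is smooth with curvature $-1$ where it does not vanish. By Ahlfors' lemma \cite{Ahl} it is at most $\rho_\D$.

(b) Let $\pi(0)=z$. Then $\pi$ maps $\D_{\tanh(\epsilon/2)}(0)$ into $V$. The Schwarz lemma and Koebe's theorem give $|\pi'(0)|\tanh(\epsilon/2)\leq4\dist(z,\partial V)$, and $\rho_\Or(z)=2/|\pi'(0)|$.

(c) This is close to \cite[Theorem 1.6]{Par}. We may assume that $r=1$. Let $y\in\D_{1/2}(x)$. If $\D_{\theta/2}(y)$ contains no ramified point, then $\rho_\Or(y)\leq4/\theta$. If it contains a ramified point $p$, then comparison with the orbifold $(\D_\theta(p),\nu)$ gives $\rho_\Or(y)\leq C|y-p|^{1/n_0-1}$. These singularities are uniformly integrable along segments, and their number is bounded in terms of $\theta$.
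\end{proof}

\begin{observation}[Invariant orbifolds]\label{obs_inv}
In the setting of \S\ref{sec_setting}, let $\Or=(S,\nu)$ be an orbifold such that $\nu\geq4$ on $B$ and
\begin{equation}\label{eq_div}
\deg(f,z)\,\nu(z)\text{ divides }\nu(f(z))\quad\text{for all }z\in\St.
\end{equation}
Put $\tilde\nu(z):=\nu(f(z))/\deg(f,z)$ and $\Ort:=(\St,\tilde\nu)$. By Lemma \ref{lem_pull}, $f\colon\Ort\to\Or$ is an orbifold covering map. Both orbifolds are hyperbolic, and the inclusion is holomorphic. Thus $\|\Df\|_{\rho_\Or}=\rho_{\Ort}/\rho_\Or\geq1$. By Theorem \ref{thm_rel}, this quotient is bounded away from $1$ on any subset of $\St$ on which $d_\Or(\cdot,\Bd)$ is bounded.
\end{observation}

\section{Orbifold metrics from backward orbits}\label{sec_metric}

In this section we turn an estimate along the backward orbit of one point into a metric that is expanded everywhere. The setting is that of \S\ref{sec_setting}.

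\begin{prop}[An expanded metric]\label{prop_env}
Let $h\geq\delta$ be a $1$-Lipschitz function on $S$, and let $\lambda>1$. For $y\in S\setminus P_J$, define
\[
\sigma(y):=\sup\left\{\frac{\lambda^n}{h(z)|(f^n)'(z)|} : n\geq0,\ z\in f^{-n}(y)\right\}.
\]
Suppose that $\sigma$ is finite at one point. Then $\sigma$ is an orbifold metric on $S$, with $\sigma\geq1/h$ and $\|\Df\|_\sigma\geq\lambda$. Moreover, there is $C=C(N)$ such that, if $\Delta$ is a standard disc with centre $p$ and $y,y'\in\frac12\Delta\setminus\{p\}$, then
\begin{equation}\label{eq_harnack}
\sigma(y)\leq C\sigma(y')\max\left\{1,\frac{|y'-p|}{|y-p|}\right\}^{1-1/N}.
\end{equation}
\end{prop}
\begin{proof}
Let $\Delta=\D_t(p)$, $n$, $V$, $d$ and $\phi$ be as in Lemma \ref{lem_pull}, and put $u_V:=\log(|\phi'|/(h\circ\phi))$. On $\{|\zeta|\leq2^{-1/N}\}$, Koebe's distortion theorem bounds $|\phi''/\phi'|$, and \eqref{eq_koebe} bounds $|\phi'|/(h\circ\phi)$. So $u_V$ is Lipschitz there, with a constant that depends only on $N$. For $z=\phi(\zeta)$ and $y=p+t\zeta^d$ we have
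\begin{equation}\label{eq_branch}
\frac{\lambda^n}{h(z)|(f^n)'(z)|}=\frac{\lambda^ne^{u_V(\zeta)}}{dt}\left(\frac{|y-p|}{t}\right)^{1/d-1}.
\end{equation}
Each $V$ contains preimages of both $y$ and $y'$, so \eqref{eq_harnack} follows, with infinite values allowed. If $p\notin P_J$, then always $d=1$, and $\sigma(y)\leq C\sigma(y')$ for all $y,y'\in\frac12\Delta$. Hence the set where $\sigma$ is finite is open and closed in the connected set $S\setminus P_J$, and so it is all of that set.

For each degree $d$ that occurs over $\Delta$, let $\sigma_d(y)$ be the supremum of $\lambda^ne^{u_V(\zeta)}/(dt)$ over all $n$, all $V$ of degree $d$ and all $\zeta$ with $p+t\zeta^d=y$. Since the functions $u_V$ are uniformly Lipschitz, $\sigma_d$ is finite, positive and continuous on $\frac12\Delta$. By \eqref{eq_branch}, $\sigma(y)=\max_d\sigma_d(y)(|y-p|/t)^{1/d-1}$. Thus $\sigma$ is an orbifold metric, whose ramification value at $p$ is the largest such $d$.

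The term $n=0$ gives $\sigma\geq1/h$. Restricting the supremum that defines $\sigma(f(x))$ to the backward orbit of $x$ gives $\sigma(f(x))\geq\lambda\sigma(x)/|f'(x)|$.
\end{proof}

Let $d_\sigma$ be the length distance of $\sigma$ on $S$. It is defined using paths that are smooth and avoid $P_J$, except at finitely many parameters. By Lemma \ref{lem_pull}, such a path starting at $f(x)$ has a lift of the same kind starting at $x$. Therefore
\begin{equation}\label{eq_lift}
d_\sigma(x,f^{-1}(Y))\leq\lambda^{-1}d_\sigma(f(x),Y)\quad\text{for all }x\in\St\text{ and }Y\subset S.
\end{equation}

\begin{lemma}[Local geometry of $\sigma$]\label{lem_local}
Suppose that $h=\delta$ in Proposition \ref{prop_env}. There is $C_0\geq1$ such that every $x\in S$ has a radius $r=r(x)\leq\delta(x)/16$ with
\begin{align}
d_\sigma(x,y)&\geq C_0^{-1}\min\{1,|x-y|/r\}&&\text{for }y\in S,\label{eq_loc1}\\
d_\sigma(y,y')&\leq C_0\,(|y-y'|/r)^{1/N}&&\text{for }y,y'\in\D_r(x).\label{eq_loc2}
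\end{align}
\end{lemma}
\begin{proof}
Let $\mu(t):=\inf_{\D_t(x)}\sigma$ and $t_j:=2^{-j}\delta(x)/16$. As $\sigma\geq1/\delta$ and $\delta$ is $1$-Lipschitz, $t_0\mu(t_0)\geq1/17$. As $\sigma$ is an orbifold metric, $t_j\mu(t_j)\to0$. Let $r$ be the largest $t_j$, $j\geq0$, with $t_j\mu(t_j)\leq1$. Since $\mu$ is non-increasing, $1/17\leq r\mu(r)\leq1$. The lower bound gives \eqref{eq_loc1}.

By \eqref{eq_standard} and \eqref{eq_harnack}, there is a point $p$ such that
\[
\sigma(y)\leq C\mu(r)\left(1+\frac{2r}{|y-p|}\right)^{1-1/N}\quad\text{on }\D_r(x).
\]
Integrating along the segment from $y$ to $y'$, and using $\mu(r)\leq1/r$, we obtain \eqref{eq_loc2}.
\end{proof}

\section{Uniform expansion}\label{sec_unif}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, \textup{(a)}$\Rightarrow$\textup{(b)}]
By \eqref{eq_Q} and \eqref{eq_delta}, Proposition \ref{prop_env} applies with $h=\delta$. Let $C_0$ and $r(x)$ be as in Lemma \ref{lem_local}, and put
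\[
K:=\frac{\lambda+1}{\lambda-1},\qquad\epsilon:=\frac{1}{2C_0(K+1)}.
\]
We call $X\subset S$ \emph{invariant} if $f(X)\subset X\cup\overline U$, and \emph{$\epsilon$-separated} if distinct points of $X$ have $d_\sigma$-distance at least $\epsilon$.

\smallskip\noindent\emph{Step 1: an invariant net.} Distinct points $p,q\in P_J\cup B$ satisfy $|p-q|\geq\delta(p)\geq r(p)$. So $P_J\cup B$ is $\epsilon$-separated, by \eqref{eq_loc1}. By Zorn's lemma it lies in a maximal invariant $\epsilon$-separated set $X$. We claim that $u(x):=d_\sigma(x,X)$ satisfies
\begin{equation}\label{eq_dense}
u(x)<K\epsilon\quad\text{for all }x\in S.
\end{equation}
By maximality, $u(y)<\epsilon$ whenever $y\in S$ and $f(y)\in X\cup\overline U$. Hence $u<\epsilon$ on $S\setminus\St$, and \eqref{eq_lift} gives $u(x)\leq u(f(x))/\lambda+\epsilon$ on $\St$. Suppose that $u(x)\geq K\epsilon$. Then $x\in\St$ and
\[
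u(f(x))\geq\lambda(u(x)-\epsilon)\geq u(x)+\epsilon.
\]
By induction, the orbit of $x$ stays in $S$, and $u$ increases by at least $\epsilon$ at each step. Since $u$ is $1$-Lipschitz for $d_\sigma$, adding this orbit to $X$ yields a larger invariant $\epsilon$-separated set. This contradiction proves \eqref{eq_dense}.

\smallskip\noindent\emph{Step 2: finitely many layers of preimages.} Choose $k\geq1$ and $\eta\in(0,\epsilon)$ with
\[
\lambda^{-k}K\epsilon+\eta\lambda/(\lambda-1)<\epsilon/4.
\]
Let $X_0:=X$. Given an invariant $\eta$-separated set $X_j$, let $X_{j+1}$ be a maximal $\eta$-separated subset of $S\cap f^{-1}(X_j\cup\overline U)$ that contains $X_j$. It is again invariant. As in Step 1, the numbers $u_j:=\sup_{x\in S}d_\sigma(x,X_j)$ satisfy $u_{j+1}\leq u_j/\lambda+\eta$. Hence $u_k<\epsilon/4$. Put $E:=X_k$.

Let $x\in S$ and $r=r(x)$. Choose $p\in X$ with $d_\sigma(x,p)<K\epsilon$. Since $S$ is connected and $\#X\geq2$, there is $y\in S$ with $d_\sigma(y,p)=\epsilon/2$, and then $d_\sigma(y,X)=\epsilon/2$. Choose $q\in E$ with $d_\sigma(y,q)<\epsilon/4$. Then $q\notin X$, and both $p$ and $q$ are at distance less than $1/(2C_0)$ from $x$. By Lemma \ref{lem_local}, with $\theta:=\min\{1/4,(\eta/C_0)^N\}$:
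\begin{enumerate}[label=(\roman*)]
\item $\D_{r/2}(x)$ contains a point $p\in X$ and a point $q\in E\setminus X$;
\item the points of $E\cap\D_r(x)$ are at mutual Euclidean distance at least $\theta r$.
\end{enumerate}
In particular, $E$ is locally finite in $S$.

\smallskip\noindent\emph{Step 3: the orbifolds.} For $z\in E$ let $j(z):=\min\{j:z\in X_j\}$. Define $\Or:=(S,\nu)$ by
\[
\nu(z):=2^{\,k+2-j(z)}m(z)\ \text{ for }z\in E,\qquad\nu(z):=1\ \text{ otherwise}.
\]
Then $\nu$ is bounded, $\nu\geq4$ on $E$, and $m$ divides $\nu$ everywhere. The last property gives \eqref{eq_div} for $z\notin E$. If $z\in E\cap\St$, then $f(z)\in E$ and $j(f(z))\leq\max\{j(z)-1,0\}$, so \eqref{eq_div} holds again. Let $\Ort$ be as in Observation \ref{obs_inv}. The same inequality shows that $\tilde\nu\geq2\nu$ on $(E\setminus X)\cap\St$, so this set is contained in $\Bd$.

Let $x\in\St$, and let $q$ be as in (i). The segment from $x$ to $q$ meets $\Bd$: either it meets $\partial\St$, or $q\in\St$. By (ii) and Lemma \ref{lem_est}(c), its $\Or$-length is bounded independently of $x$. By Observation \ref{obs_inv}, $f$ is hyperbolically expanding on $\Or$.

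Finally, let $x\in S$. Lemma \ref{lem_est}(a), applied to the points in (i), gives $\rho_\Or\geq c/r$ on $\D_r(x)$, with $c$ independent of $x$. So the $\Or$-ball of radius $c\theta/2$ about $x$ lies in $\D_{\theta r/2}(x)$, which contains at most one ramified point. Thus $\Or$ is thick. It also has the additional properties listed in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, \textup{(b)}$\Rightarrow$\textup{(a)}]
Let $\Or=(W,\nu)$. By \eqref{eq_mono}, every point of $P_J$ is ramified. Choose an unramified $w\in J(f)$, and let $z\in f^{-n}(w)$. By \eqref{eq_mono}, the points $z,\dots,f^n(z)$ are unramified, and so
\[
\rho_\Or(w)\,|(f^n)'(z)|\geq\Lambda^n\rho_\Or(z).
\]
A ball of fixed radius about $z$ lies in a simply connected domain $V\subset W$ with at most one ramified point. Since $\Or$ is hyperbolic, either $W\neq\C$ or there are two ramified points. In both cases $\dist(z,\partial V)\leq C(1+|z|)$. As $\#(V\cap P_J)\leq1$, it follows that $\dist(z,\partial V)\leq Cs(z)$. Now Lemma \ref{lem_est}(b) gives $\rho_\Or(z)\geq c/s(z)$, and \eqref{eq_Q} follows.
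\end{proof}

\section{Strongly postcritically separated functions}\label{sec_sps}

In this section and the next we use a variant of the orbifolds of \cite[\S5]{Par}. In the setting of \S\ref{sec_setting}, let $\Or=(S,\nu)$, where $\nu:=4m^2$ on $P_J\cup B$ and $\nu:=1$ elsewhere. Then $\deg(f,z)^2\nu(z)$ divides $\nu(f(z))$. Hence Observation \ref{obs_inv} applies, and
\begin{equation}\label{eq_double}
\tilde\nu(z)\geq2\nu(z)\quad\text{at every critical point }z\in\St.
\end{equation}
The infinite set $f^{-1}(B)\setminus B$ is disjoint from $P_J$, and so it lies in $\Bd$. We write $\rho$ and $\tilde\rho$ for the densities of $\Or$ and $\Ort$.

For the rest of this section, $f$ is strongly postcritically separated. By \eqref{eq_sep} and \eqref{eq_delta},
\begin{equation}\label{eq_cyl}
\min\{s(z),\delta(z)\}\geq c(1+|z|)\quad\text{for }z\in J(f).
\end{equation}
We shall verify \eqref{eq_Q} by using $\rho$ at scales where there are ramified points, and $\tau$ at the remaining scales. For $K>1$, let $T_K$ be the set of $y\in J(f)$ such that
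\[
K^{-1}\leq\frac{1+|q|}{1+|y|}\leq K\quad\text{for some }q\in P_J\cup B.
\]

\begin{lemma}[Scales without ramified points]\label{lem_thin}
For every $\kappa>0$ there is $K>1$ such that, if $z\in J(f)$ and $f(z)\notin T_K$, then $\|\Df(z)\|_\tau\geq2$ and $\rho(f(z))\leq\kappa\tau(f(z))$.
\end{lemma}
\begin{proof}
Let $K'>1$ be given. If $K$ is large enough, each $y\in J(f)\setminus T_K$ satisfies $|y|\geq(K')^2$ and $A(|y|/K',K'|y|)\cap Q=\emptyset$. Comparison with this annulus gives $\rho(y)\leq\pi/(2|y|\log K')$. Now take $K'$ large and apply Lemma \ref{lem_EL}.
\end{proof}

\begin{lemma}[Scales with ramified points]\label{lem_thick}
For every $K>1$ there are $c_K>0$ and $\Lambda_K>1$ such that, if $f(z)\in T_K\setminus Q$, then $\tilde\rho(z)\geq c_K\tau(z)$ and $\tilde\rho(z)\geq\Lambda_K\rho(z)$.
\end{lemma}
\begin{proof}
Constants may depend on $K$. Let $y=f(z)$, let $q$ be as in the definition of $T_K$, and let $p$ be a point of $B$ farthest from $q$. Then $|p|,|q|\leq C(1+|y|)$ and $|p-q|\geq c(1+|y|)$. Hence $(y-p)/(q-p)$ lies in a fixed compact set, and we can apply Lemma \ref{lem_est}(a) to $p$ and $q$ with uniform constants.

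By that lemma and \eqref{eq_cyl}, the $\Or$-ball of some fixed radius about $y$ lies in $\D_{\delta(y)/16}(y)$. By \eqref{eq_standard} it lies in a standard disc $\Delta$. The $\Ort$-ball of the same radius about $z$ then lies in a component $V$ of $f^{-1}(\Delta)$. By Lemma \ref{lem_pull} and \eqref{eq_delta}, $V$ is simply connected and $\dist(z,\partial V)\leq C(1+|z|)$. Lemma \ref{lem_est}(b) gives the first inequality.

For the second, it suffices to bound $d_\Or(z,\Bd)$. Bounded parts of $J(f)$ are relatively compact in $S$, so we may assume that $|z|$ is large. Choose $z'$ with $|z'|=2|z|$ and $|f(z')|=M(2|z|)$. Join $z$ to $z'$ by a path $\gamma$ made of a bounded number of segments of length at most $|z|/5$, with vertices in $\overline{A(|z|,2|z|)}$. By \eqref{eq_sep}, Lemma \ref{lem_est}(c) applies to the discs of radius $|z|/2$ about these vertices. So the $\Or$-length of $\gamma$ is at most some $L$ that does not depend on $z$.

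Suppose that $d_\Or(z,\Bd)>L+1$. Then $\gamma\subset\St$, and $\tilde\rho\leq3\rho$ on $\gamma$ by Theorem \ref{thm_rel}. Hence $d_\Or(y,f(z'))\leq3L$. Since $\rho_*$ is complete, Lemma \ref{lem_est}(a) yields $|f(z')|\leq C(1+|y|)$, and therefore
\[
M(2|z|)\leq C(1+M(|z|)).
\]
But $f$ is transcendental, so $M(2t)/M(t)\to\infty$ as $t\to\infty$, by Hadamard's three circles theorem. Thus $d_\Or(z,\Bd)\leq L+1$ when $|z|$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sps}]
Let $K_0$ be given by Lemma \ref{lem_thin} for the constant $1$. Put $\kappa:=c_{K_0}/2$, and let $K_1$ be given by Lemma \ref{lem_thin} for the constant $\kappa/2$. Define $\sigma:=\max\{\rho,\kappa\tau\}$. Let $z\in J(f)$ with $f(z)\notin Q$, and write $\sigma^*:=\sigma(f(z))|f'(z)|$.

We have $\sigma^*\geq2\kappa\tau(z)$. This follows from Lemma \ref{lem_thick} if $f(z)\in T_{K_0}$, and from Lemma \ref{lem_thin} otherwise. Next, if $f(z)\in T_{K_1}$, then $\sigma^*\geq\Lambda_{K_1}\rho(z)$. If $f(z)\notin T_{K_1}$, then $\sigma(f(z))\geq2\rho(f(z))$, and so $\sigma^*\geq2\tilde\rho(z)\geq2\rho(z)$. Altogether, $\|\Df(z)\|_\sigma\geq\lambda:=\min\{2,\Lambda_{K_1}\}$.

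Fix $w\in J(f)\setminus Q$. Its backward orbit avoids $Q$, so for $z\in f^{-n}(w)$,
\[
\sigma(w)\,|(f^n)'(z)|\geq\lambda^n\sigma(z)\geq\kappa\lambda^n/(1+|z|).
\]
By \eqref{eq_cyl} this implies \eqref{eq_Q}, and Theorem \ref{thm_criterion} applies.
\end{proof}

\section{Results in the Eremenko--Lyubich class}\label{sec_B}

Let $f\in\B$ be postcritically separated with bounded criticality in $J(f)$. Then $S(f)\cap J(f)$ is finite. If an orbit passed from a critical point to the same critical value at two different times, it would contain a periodic critical point, which is impossible in $J(f)$. Hence $f$ has bounded branching. We may therefore use \S\ref{sec_setting} and the orbifolds defined at the start of \S\ref{sec_sps}.

\begin{lemma}[Cycles are uniformly repelling]\label{lem_uhp}
We have $\Lambda(f)>1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_EL} there is $R$ such that $\|\Df(z)\|_\tau\geq2$ when $|f(z)|>R$. We claim that there are $\Lambda_0>1$ and $c,\beta>0$ such that
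\begin{equation}\label{eq_two}
\|\Df(z)\|_\rho\geq\Lambda_0\quad\text{and}\quad\|\Df(z)\|_\tau\geq c\,\|\Df(z)\|_\rho^{-\beta}
\end{equation}
whenever $z\in J(f)$, $f(z)\notin Q$ and $|f(z)|\leq R$.

Such a value $f(z)$ can be joined to $B$ by a path of bounded $\Or$-length. A lift of this path starting at $z$ is no longer, and ends in $f^{-1}(B)\subset B\cup\Bd$. Since $B$ is finite, $d_\Or(z,\Bd)$ is bounded. This proves the first inequality.

For the second, cover $J(f)\cap\overline{\D_R(0)}$ by finitely many discs $\frac12\Delta$ with $\Delta=\D_t(p)$ standard. Write $z=\phi(\zeta)$ as in Lemma \ref{lem_pull}, with $n=1$ and $f(z)\in\frac12\Delta$. By \eqref{eq_lower}, $\|\Df(z)\|_\tau\geq c|\zeta|^{d-1}$, which suffices if $d=1$. Let $d\geq2$ and $\ell:=\nu(\phi(0))$. Comparing $\Or$ with $(V,\nu)$ gives $\rho(z)|\phi'(\zeta)|\leq C|\zeta|^{1/\ell-1}$. On the other hand, $\rho(y)\geq c|y-p|^{1/\nu(p)-1}$ on $\frac12\Delta$, so by \eqref{eq_double},
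\[
\tilde\rho(z)|\phi'(\zeta)|\geq c|\zeta|^{d/\nu(p)-1}\geq c|\zeta|^{1/(2\ell)-1}.
\]
Thus $\|\Df(z)\|_\rho\geq c|\zeta|^{-1/(2\ell)}$, and \eqref{eq_two} holds with $\beta=2N\max\nu$.

Now let $\sigma:=\rho^{1-\alpha}\tau^\alpha$, where $\alpha>0$ is small, and let $z\in J(f)\setminus f^{-1}(Q)$. If $|f(z)|>R$, then $\|\Df(z)\|_\sigma\geq2^\alpha$. Otherwise \eqref{eq_two} gives $\|\Df(z)\|_\sigma\geq c^\alpha\Lambda_0^{1-\alpha-\alpha\beta}$, which exceeds $1$ for small $\alpha$. So $|(f^n)'(z)|^{1/n}$ is bounded away from $1$ over all cycles in $J(f)\setminus Q$. The set $Q\cap J(f)$ is a finite union of orbits. It therefore contains only finitely many cycles, and these are repelling.
\end{proof}

\begin{lemma}[From cycles to backward orbits]\label{lem_back}
Let $w\in J(f)\setminus Q$. There is $c>0$ such that
\[
(1+|z|)\,|(f^n)'(z)|\geq c\,\Lambda(f)^n\quad\text{for all }n\geq0\text{ and }z\in f^{-n}(w).
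\]
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(f)$, and choose $t$ with $\D_{2t}(w)\cap Q=\emptyset$. We may assume that $n\geq1$.

\smallskip\noindent\emph{Case 1: $z\in\D_{t/2}(w)$.} We close up the orbit, as is done for rational maps; compare \cite{PRS}. Let $g$ be the branch of $f^{-n}$ on $\D_{2t}(w)$ with $g(w)=z$. If $|g'(w)|\leq1/24$, then $|g'|\leq1/2$ on $\overline{\D_t(w)}$ by Koebe's distortion theorem. So $g$ maps this disc into itself and has a fixed point $x$ there, which is a repelling periodic point of $f$. Hence $|g'(w)|\leq C|g'(x)|\leq C\Lambda^{-n}$.

If $|g'(w)|>1/24$, then $f^n(\D_{t/48}(z))\subset\D_{2t}(w)$. As $z$ lies in a fixed compact subset of $J(f)$, the blowing-up property bounds $n$. So this happens for only finitely many pairs $(n,z)$, and each has $(f^n)'(z)\neq0$.

\smallskip\noindent\emph{Case 2: $|z|\leq R'$, for any fixed $R'$.} There is $l$ with $J(f)\cap\overline{\D_{R'}(0)}\subset f^l(\D_{t/2}(w))$. Apply Case 1 to a point of $f^{-l}(z)\cap\D_{t/2}(w)$. Since $(f^l)'$ is bounded on this disc, we get $|(f^n)'(z)|\geq c(R')\Lambda^n$.

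\smallskip\noindent\emph{Case 3: arbitrary $z$.} By Lemma \ref{lem_EL}, choose $R\geq|w|$ such that $\|\Df(x)\|_\tau\geq\Lambda$ when $|f(x)|>R$. We claim that there is $R'$ with the following property. For each $x\in J(f)$ with $|f(x)|\leq R$ there is $x'$ such that
\begin{equation}\label{eq_replace}
f(x')=f(x),\qquad|x'|\leq R',\qquad|f'(x')|\leq C(1+|x|)|f'(x)|.
\end{equation}
Cover $J(f)\cap\overline{\D_R(0)}$ by finitely many discs $\frac12\Delta$ with $\Delta$ standard. For each $\Delta$, with centre $p$, fix a component $V'$ of $f^{-1}(\Delta)$ of maximal degree $d'$. If $f(x)\in\frac12\Delta$, take $x'\in V'$ with $f(x')=f(x)$. Then $x'$ lies in a fixed compact subset of $V'$, and $|f'(x')|\leq C|f(x)-p|^{1-1/d'}$. By \eqref{eq_lower} and the maximality of $d'$, we have $(1+|x|)|f'(x)|\geq c|f(x)-p|^{1-1/d'}$. This proves \eqref{eq_replace}.

Let $j\geq0$ be minimal with $|f^{j+1}(z)|\leq R$, and put $x=f^j(z)$. Then
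\[
(1+|z|)|(f^n)'(z)|\geq\Lambda^j(1+|x|)|(f^{n-j})'(x)|\geq c\Lambda^j|(f^{n-j})'(x')|\geq c\Lambda^n,
\]
where the last step is Case 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Assume (a), and let $h(z):=\sup\{t:\#(\D_t(z)\cap(B\cup\overline U))\leq1\}$. Then $h$ is $1$-Lipschitz, $h\geq\delta$ on $S$, and $h(z)\geq c(1+|z|)$ on $J(f)$. By Lemmas \ref{lem_uhp} and \ref{lem_back}, Proposition \ref{prop_env} applies with $\lambda=\Lambda(f)$. The resulting metric $\sigma\geq1/h$ is complete, because $h(z)\leq\min\{C(1+|z|),\dist(z,\overline U)\}$. This proves (b), with constant $\Lambda(f)$.

Suppose that $f$ expands some orbifold metric $\sigma$ on $(W,\nu)$ with constant $\Lambda$, and let $p\in J(f)$ with $f^n(p)=p$. As $z\to p$, the norm $\|\Df^n(z)\|_\sigma$ tends to $|(f^n)'(p)|^{1/\nu(p)}$. So $|(f^n)'(p)|\geq\Lambda^n$, and hence $\Lambda\leq\Lambda(f)$.

Finally, assume (b), with metric $\sigma$ on $(W,\nu)$. By \eqref{eq_mono}, the closed set $Z:=(\C\setminus W)\cup\{\nu>1\}$ is forward invariant and contains all critical values. We now argue as in \cite[\S3]{RS}. No curve tending to infinity is mapped injectively into a compact segment in $W$, since such a curve would have finite length. It follows that inverse branches can be continued along every segment in $\C\setminus Z$, and so $S(f)\subset Z$. It also follows that there is no logarithmic singularity over a ramified point, so $W$ contains no asymptotic value.

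Thus $P(f)\subset Z$, and $P(f)$ does not accumulate in $J(f)$. In particular, $S(f)\cap J(f)$ is finite and $S(f)\cap F(f)$ is compact. By \eqref{eq_mono}, $f$ has bounded criticality in $J(f)$. A parabolic basin or a Siegel disc would make $P(f)$ accumulate in $J(f)$. By \cite{BHKMT}, so would a wandering domain with a finite limit function. Since $f\in\B$, no point of $F(f)$ tends to infinity under iteration \cite{EL}. Hence $F(f)$ is a union of attracting basins. The orbit of the compact set $S(f)\cap F(f)$ therefore has compact closure in $F(f)$, and this closure is $P_F$. This proves (a).
\end{proof}

\section{Examples and counterexamples}\label{sec_ex}

The function $f_a(z):=a\cosh^2z$, $a\neq0$, has no asymptotic values. Its critical points are the multiples of $\pi i/2$, all of them simple, and its critical values are $0$ and $a=f_a(0)$. Moreover, $(f_a')^2=4f_a(f_a-a)$. We first prescribe a slowly escaping orbit for $a$.

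Fix a large integer $k_0$, and for $k\geq k_0$ put
\begin{gather*}
\Omega:=\{1\leq\Rea a\leq\sqrt{k_0},\ |\Ima a|\leq\pi/2\},\qquad H:=\{\Rea w>-1,\ \Ima w>k_0\},\\
R_k:=\{0\leq\Rea w\leq k,\ |\Ima w-2\pi k|\leq\pi/2\}\subset H.
\end{gather*}
Let $\psi\colon\C\setminus(-\infty,1]\to\{\Rea z>0,\ |\Ima z|<\pi/2\}$ be the inverse branch of $\cosh^2$. Since $\sinh^2x\leq|\cosh^2(x+iy)|\leq\cosh^2x$,
\begin{equation}\label{eq_psi}
\tfrac12\log|u|\leq\Rea\psi(u)\leq\log\big(1+2\sqrt{|u|}\big).
\end{equation}
For $a\in\Omega$ and $w\in H$ we have $w/a\notin(-\infty,1]$. Indeed, $w=ta$ with $t\leq1$ would force $t>-1$, and so $|w|\leq|a|<k_0$. Hence
\[
L_k(w):=\psi(w/a)+2\pi ik
\]
is a branch of $f_a^{-1}$ that maps the convex domain $H$ into itself. From $(L_k'(w))^{-2}=4w(w-a)$ we get
\begin{equation}\label{eq_Lk}
|L_k'|\leq1/2\quad\text{and}\quad|L_k''/L_k'|\leq1\quad\text{on }H.
\end{equation}
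Since $|w|\leq8k$ on $R_k\cup R_{k+1}$, \eqref{eq_psi} shows that $L_k(R_k\cup R_{k+1})\subset R_k$.

\begin{lemma}[Prescribed singular orbits]\label{lem_param}
Let $k_1=k_0$ and $k_{n+1}\in\{k_n,k_n+1\}$ for $n\geq1$, with $k_n\to\infty$. There is $a\in\Omega$ such that the points $p_n:=f_a^n(a)$ satisfy $p_n=L_{k_n}(p_{n+1})\in R_{k_n}$ for all $n\geq1$. The map $f_a$ is postcritically separated with bounded branching, and $J(f_a)=\C$.
\end{lemma}
\begin{proof}
For $a\in\Omega$, the compact sets $L_{k_1}\circ\dots\circ L_{k_n}(R_{k_{n+1}})$ are nested and have diameter at most $2^{-n}(k_0+n+\pi)$. They shrink to a point $p(a)\in R_{k_0}$ that depends continuously on $a$. By \eqref{eq_psi}, the map $a\mapsto\psi(p(a)/a)$ sends $\Omega$ into itself, as $k_0$ is large. By Brouwer's theorem it has a fixed point $a$. Then $f_a(a)=p(a)$, which gives the first claim.

Both singular values tend to infinity under iteration, so $P(f_a)=\{0,a,p_1,p_2,\dots\}$ is discrete. It lies in $J(f_a)$ by \cite{EL}. The branching is bounded, as noted at the start of \S\ref{sec_B}. By \cite[Lemma 2.6]{Par} the Fatou set is a union of attracting basins, and there are none because each would contain a singular value.
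\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_examples}]
(a) Take $k_n=k_0+n-1$ in Lemma \ref{lem_param}, and let $f=f_a$. By \eqref{eq_psi}, $|p_{n+1}-p_n|=O(\log n)$, while $|p_n|\geq n$. So \eqref{eq_sep} fails. The points of $P(f)$ are at mutual distance at least $1$, so $s\geq1/2$.

Fix $w\notin Q$, and $R\geq|w|$ such that $|f'(x)|\geq2$ when $|f(x)|>R$. Let $z\in f^{-n}(w)$ with $n\geq1$, and let $j\geq0$ be minimal with $|f^{j+1}(z)|\leq R$. The function $f$ has period $\pi i$, and some translate $x'$ of $f^j(z)$ by a period lies in a fixed bounded set. By Lemma \ref{lem_back},
\[
|(f^n)'(z)|\geq2^j|(f^{n-j})'(x')|\geq c\min\{2,\Lambda(f)\}^n.
\]
Thus \eqref{eq_Q} holds, and $f$ is hyperbolically expanding by Theorem \ref{thm_criterion}.

\smallskip
(b) Let $(k_n)$ take each value $k\geq k_0$ exactly $k^2$ times, and let $f=f_a$ be given by Lemma \ref{lem_param}. Suppose that $f$ is hyperbolically expanding on $\Or$ with constant $\Lambda$. Since $J(f)=\C$, we have $\Or=(\C,\nu)$. The point $0$ is both a critical value and a critical point. So \eqref{eq_mono} gives $\nu(a)\geq4$, and then $\nu(p_n)\geq4$ for all $n$.

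Fix an unramified $w\in R_{k_0}$. Given $k$, let $q$ be the first of the points $p_n$ that lies in $R_{k+1}$, and let $q':=L_k(q)\in R_k$. Put $l:=k^2-1$, $g:=L_k^{\,l}$ and $t:=|g'(w)|$. Then $g(q)$ and $g(q')$ are among the points $p_n$. By \eqref{eq_Lk}, $|g''/g'|\leq2$ on $H$. The points $w,q,q'$ have modulus at most $8k$, so
\[
|g(w)-g(q)|\leq e^{Ck}t,\qquad|g(q')-g(q)|\leq e^{Ck}t,\qquad|g'(q)|\geq e^{-Ck}t,
\]
with $C$ independent of $k$. The map $g$ is injective on $H$, and $\D_1(q)\subset H\setminus\{q'\}$. So Koebe's theorem gives $|g(q')-g(q)|\geq|g'(q)|/4$. Lemma \ref{lem_est}(a), applied to $g(q)$ and $g(q')$, now yields $\rho_\Or(g(w))\geq e^{-Ck}/t$. Therefore
\[
\Lambda^{k^2-1}\leq\|\Df^l(g(w))\|_{\rho_\Or}=\frac{\rho_\Or(w)}{t\,\rho_\Or(g(w))}\leq\rho_\Or(w)\,e^{Ck}.
\]
This is false for large $k$.

\smallskip
(c) The equation $ae^a=-1/e$ has infinitely many solutions. Choose one with $|a|>2$, so that $\Rea a=-1-\log|a|<-1$, and let $f(z):=z+a+e^{-z}$. (Other members of this family appear as examples in \cite{RS}.) The critical points $2\pi ik$ are simple. Their images $a+1+2\pi ik$ are fixed points with multiplier $1+a$, and so are repelling.

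We have $e^{-f(z)}=g(e^{-z})$, where $g(u):=e^{-a}ue^{-u}$. An asymptotic value $v$ of $f$ would give a non-zero asymptotic value $e^{-v}$ of $g$, and $g$ has none. So $f$ is postcritically separated with bounded branching. The singular values $0$ and $-a$ of $g$ are repelling fixed points, and hence $J(g)=\C$ by \cite[Lemma 2.6]{Par}. By \cite{Ber95}, $J(f)$ is the preimage of $J(g)$ under $z\mapsto e^{-z}$. Thus $J(f)=\C$.

On a right half-plane, $f$ has an inverse branch $G(w)=w-a+O(e^{-\Rea w})$ with $\Rea G(w)\geq\Rea w+1$. Let $\gamma$ be a segment from a point $w$ of this half-plane to $G(w)$. The curves $G^n(\gamma)$, $n\geq0$, form a path to infinity. If $f$ expands an orbifold metric with constant $\Lambda$, then the length of $G^n(\gamma)$ is at most $\Lambda^{-n}$ times that of $\gamma$. So the path has finite length, and the metric is not complete.
\end{proof}

\end{document}
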